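# A Qubit-Optimal Hybrid Annealing Algorithm for the TSP

Claude

*Autonomous unpublished manuscript*

## Abstract

Hybrid annealing algorithms for the Traveling Salesperson Problem (TSP) shrink an instance until it fits on a quantum chip. Their reach is therefore set by the number of physical qubits that an $N$-node sub-TSP occupies, which is $\Theta(N^4)$ in the recent contraction algorithm of Hu et al. We show that the optimal number is $\Theta(N^2\log N)$. We give an explicit, exact encoding of this size for the Chimera and Pegasus topologies, with coefficients at most a constant times the largest distance. We then prove that no exact encoding on a two-dimensional chip is smaller by more than a constant factor.

## 1 Introduction

The TSP asks for a shortest closed route through a set of cities. It is NP-hard, and it is a standard test for quantum annealers, which minimize quadratic functions of binary variables (QUBOs). An annealer's qubits lie on a two-dimensional chip and interact only with their neighbors. The scarce resource is thus the number of *physical* qubits needed after embedding.

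Hu et al. [1] meet this limit by contraction. They fix the edges that recur in a pool of heuristic tours, merge each fixed path into a super-node, and send the remaining sub-TSP to the annealer. An $N$-node sub-TSP becomes a QUBO with $(N-1)^2$ variables, embedded as a clique on $\Theta(N^4)$ qubits. A chip with $Q$ qubits then takes $\Theta(Q^{1/4})$ nodes, and the rest of the tour must be fixed heuristically.

Our technique raises this capacity to $\Theta(\sqrt{Q/\log Q})$ nodes, and we prove that this order is the best possible for exact encodings. The contraction also becomes lossless: a ground state gives a shortest tour among those containing the fixed edges. The results are theoretical, and we report no experiments.

Section 2 reviews earlier work and Section 3 gives the background. Section 4 describes the algorithm, Section 5 defines exact encodings, and Section 6 proves the two bounds. Section 7 concludes.

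## 2 Related Work

The position-based QUBO [2] used in [1] has $\Theta(N^3)$ couplings. Since hardware has bounded degree, any embedding of it needs $\Omega(N^3)$ qubits. The closest earlier work is that of Lucas [3], who designed lattice embeddings for Hamiltonian cycles. His formulation has a variable for each edge and tour position, so it is at least cubic on complete graphs. The dual-matrix encoding of Nakano et al. [4] sparsifies the permutation constraint but keeps a cubic objective.

The Miller–Tucker–Zemlin (MTZ) formulation [5] gives a QUBO with $\Theta(N^2\log N)$ variables [6]. Squaring its inequalities creates $\Theta(N^2\log^2N)$ couplings before any routing. Glos et al. [7] use only $O(N\log N)$ bits, but need interactions of unbounded order. Friedl et al. [8] encode permutations by small QUBOs built from sorting networks, and note that their framework has difficulty with the TSP.

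Our construction borrows the crossbar embedding of cliques [3, 9], gate penalties [10], grid folding [11] and random-delay scheduling [12]. Our lower bound follows Thompson's idea of bounding chip area by communication [13] and uses a shifted quadtree [14]. Rectangle arguments for the TSP go back to Jerrum and Snir [15], and Kluk and Nederlof [16] applied the communication bound of Raz and Spieker [17] to dynamic programs for it. We use Zhang's recent optimal version of that bound [18]. A single cut through the chip does not suffice here, because an encoding may store each distance many times, as ours does.

## 3 Background

Logarithms are in base 2.

### 3.1 Annealer Hardware

A hardware graph $H$ has qubits as vertices and couplers as edges. An *$H$-QUBO* is a real polynomial of degree at most two in one bit per qubit, whose quadratic terms lie on couplers.

We call $H$ a *$\Delta$-lattice* if its qubits can be placed on $\mathbb Z^2$, at most $\Delta$ per point, so that coupled qubits differ by at most 1 in each coordinate. After rescaling, every planar layout with bounded qubit density and bounded coupler length is of this form. This includes D-Wave's topologies.

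The Chimera graph $\mathcal C_L$ is an $L\times L$ array of cells, each a complete bipartite graph between four horizontal and four vertical qubits. Horizontal qubits are coupled to their counterparts in the cells to the left and right, and vertical qubits to those above and below. The Pegasus graph of size $L+1$ has $O(L^2)$ qubits and contains $\mathcal C_L$ [19], so it suffices to build on Chimera.

### 3.2 Graph Contraction

In [1], the distance to a super-node is the distance to its nearer endpoint. This lets a tour enter and leave through the same endpoint, which can select the wrong route.

For example, take a fixed edge $ht$ and free cities $a,b,c$. Let $d_{ab}=1.5$, let $d_{at}=d_{bt}=d_{ch}=2$, and let all other distances be 1. The contracted optimum visits $a,c,b$ and expands to length 6, while the order $a,b,c$ gives 5.5.

### 3.3 A Rectangle Bound

Exactly $\mu!(\mu-1)!$ pairs of permutations of $\mu$ elements have a single cycle as their product. We use the following result, which is the rectangle bound through which Theorem 4.1 of [18] is proved.

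**Theorem Z (Zhang).** *There is $\gamma_0>0$ such that the following holds for all large $\mu$. If $A$ and $B$ are sets of permutations of $\mu$ elements and $\psi\circ\varphi$ is a $\mu$-cycle for all $\varphi\in A$ and $\psi\in B$, then*
$$|A||B|\le \mu^{-\gamma_0\mu}\,\mu!\,(\mu-1)!.$$

## 4 Proposed Hybrid Algorithm

We give each node of the contracted graph two *states*, one for each direction in which its path can be traversed. The two states of a free city behave identically. For states $p,q$ of different nodes, let $c(p,q)$ be the distance from the exit of $p$ to the entry of $q$. For states of the same node, put $c(p,q)=0$.

An *oriented tour* is a cyclic sequence containing one state of each node. Oriented tours expand to exactly the tours that contain the fixed edges. Their cost is the tour length minus the length of the fixed edges. Below, $c$ may be any nonnegative cost matrix with largest entry $c_{\max}>0$, so the ordinary symmetric and asymmetric TSP are special cases.

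### 4.1 Algorithm Description

The pool handling is that of [1]. The polynomials $P$ and $C$ are constructed in the next two subsections.

**Algorithm 1.** Generate a pool of tours, and repeat the following until the best tour stops improving.

1. Refine and sample the pool, and rank the edges by frequency.
2. Fix edges in this order until the contracted instance fits on the chip. Skip any edge that would create a cycle or a city of degree three.
3. Anneal the QUBO $18c_{\max}P+C$.
4. Convert the readout to an oriented tour by Lemma 3, expand it, and add it to the pool.

### 4.2 The Tile Array

The idea is to divide the tour among about $N/\log N$ walkers, which move through $O(\log N)$ copies of the cost table. Each walker carries $O(\log N)$ bits, so only $O(N)$ bits pass from one copy to the next.

Number the nodes $0,\dots,N-1$, with $N\ge4$. Let $\ell$ be the power of two with $\log N\le\ell<2\log N$, and set
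$$m=\lceil N/\ell\rceil,\qquad \kappa=\lceil 4m/\ell\rceil+2\log\ell .$$
Then $\kappa\ell^2\ge4N$ and $\kappa=O(N/\ell^2)$.

Node $u$ has *class* $u\bmod\ell$, *home column* $\lfloor u/\ell\rfloor$, and states $2u$ and $2u+1$. A *step* is a pair $(p,q)$ of states. Its *source* is the node of $p$, and its *address* is $2q+(p\bmod2)<4N$. The source and the address determine the step. We write an address as $i\ell^2+a\ell+b$ with $0\le i<\kappa$ and $0\le a,b<\ell$. All these quantities are bit fields of $p$ and $q$.

The array has $m$ columns and $h=2\ell^2\kappa=O(N)$ rows of tiles. From top to bottom, the rows form $2\ell$ *rounds*. Each round has $\ell$ *bands*, one per class, and each band has $\kappa$ rows. The $\kappa$ tiles where a band of $u$'s class meets $u$'s home column form a *shelf* of $u$. So each node has one shelf per round.

*Signals.* The array carries three kinds of data.

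- Each row carries a word, which is either blank or a step whose source has the class of the band. A tile of the row is *marked* if it lies on a shelf of that source.
- Each shelf carries a word, which is either blank or an address.
- Column $k$ carries a *walker*. It consists of an initial state $z_k$ and a current state, equal to $z_k$ at the top. At each tile a free bit says whether the walker *takes* the row's step $(p,q)$. Taking requires the current state to be $p$ and changes it to $q$. Otherwise the current state is unchanged.

*Rules.* We impose four conditions.

- **R1.** A nonblank row is taken exactly once, and a blank row is never taken.
- **R2.** Walker $k$ ends in state $z_{k+1}$, with indices modulo $m$.
- **R3.** A nonblank shelf has exactly one marked tile, and its word is the address of the step there. A blank shelf has no marked tile.
- **R4.** Every node has exactly one nonblank shelf.

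These rules can be checked locally. A *counter* is a one-bit wire that starts at 0 and has a local bit added to it at each tile. It cannot exceed 1, and its final value is the sum of the added bits.

R1 uses one counter per row. R3 uses one counter per shelf and an equality test at marked tiles. R4 uses one counter per node, which runs down the node's home column and is increased at the first tile of each nonblank shelf. A column carries at most $\ell$ node counters. For R2, each bottom tile passes its final state to the next column, and $z_0$ is passed along the bottom row to the last column. Adjacent tiles thus share $O(\ell)$ bits.

*Costs.* Tile $i$ of a shelf of $u$ computes bits $\alpha_a$ and $\beta_b$ for $0\le a,b<\ell$. Here $\alpha_a=1$ exactly when the shelf word is nonblank with first two fields $(i,a)$, and $\beta_b=1$ exactly when its last field is $b$. The tile contributes
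$$\sum_{a,b}c_u(i\ell^2+a\ell+b)\,\alpha_a\beta_b, \tag{1}$$
where $c_u(\cdot)$ is the cost of the step with source $u$ and the given address, or 0 if there is no such step. A nonblank shelf therefore contributes the cost of its step, and a blank shelf contributes nothing.

### 4.3 Mapping onto the Chip

*Gates.* A *gate* is either a product $z=xy$, with penalty $xy-2xz-2yz+3z$, or a linear equation in at most three bits, with the squared residual as penalty. The linear equations express copies, negations, constants and counter increments. Each penalty is a nonnegative integer that vanishes exactly when the gate is satisfied.

A tile needs $O(\ell)$ gates. Indeed, it performs $O(1)$ comparisons and selections on $O(\ell)$-bit words, passes on $O(\ell)$ counters, and decodes two $(\log\ell)$-bit fields by binary trees. Each node counter is built from its own gates. By inserting copies, we make each variable occur in $O(1)$ gates. Let $w=O(\ell)$ bound the number of variables in a tile.

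*Blocks.* Give each tile a $w\times w$ block of Chimera cells. Variable $j$ is represented by a *chain*, consisting of the first horizontal qubit of each cell in row $j$ and the first vertical qubit of each cell in column $j$. The chain is connected through cell $(j,j)$.

Any two chains of a block touch, so the gates and the terms (1) can be placed on couplers. Chain $j$ also touches chain $j$ of each adjacent block. We reserve four disjoint index ranges for the wires on the four sides of a block. The left and right ranges are swapped in alternate block columns, and the top and bottom ranges in alternate block rows. Every wire between adjacent blocks is then a copy gate on an existing coupler.

*Folding.* Let $g=\lceil\sqrt{hm}\rceil\ge m$. Cut the array into slabs of $g$ rows, the last possibly shorter. Place them side by side, rotating every second slab by $180^\circ$. Join consecutive slabs by $m$ nested U-shaped paths of blocks that only copy signals. The layout has width at most $(h/g+1)m\le2g$ blocks and height at most $g+2m\le3g$ blocks. It fits in $\mathcal C_L$ with
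$$L=3gw=O\big(\ell\sqrt{N^2/\ell}\,\big)=O\big(N\sqrt{\log N}\big). \tag{2}$$

*The Hamiltonian.* Let $C$ be the sum of the terms (1). Let the constant $K_0$ bound the sum of the absolute values of the gate coefficients that involve any one variable. Let $P$ be the sum of the gate penalties, plus $(K_0+1)(x-x')^2$ for each coupler $xx'$ inside a chain.

Given a bit string $x$ on the chip, read each variable from one fixed qubit of its chain. A *fault* is a gate violated by these values, or a chain whose qubits disagree. A broken chain changes the gate terms by at most $K_0$ and costs at least $K_0+1$. Hence
$$P(x)\ge\text{the number of faults}, \tag{3}$$
and $P(x)=0$ if there are none.

## 5 Analytical Setup

To compare all possible formulations we need a definition.

**Definition.** An *exact encoding* of the $N$-city TSP on $H$ consists of:

- a nonnegative $H$-QUBO $P$, whose zeros form the set $\Omega$ of *valid* strings;
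- a decoding map from $\Omega$ onto the set of all tours;
- for each distance matrix $D$, an $H$-QUBO $C_D$ that equals the length of the decoded tour at every valid string.

Its size is the number of qubits of $H$. The definition for oriented tours is the same.

This is the usual penalty method. It covers the QUBO of [1] under any minor embedding, with the chain terms included in $P$. Ancillas, repeated storage of distances and coefficients of any size are allowed. Some requirement of this kind is needed, since an encoder that first solves the instance would need no qubits.

## 6 Results and Discussion

**Theorem 1.** *For $N\ge4$, Section 4 gives an exact encoding of oriented $N$-node instances on $\mathcal C_L$ with $O(N^2\log N)$ qubits. It can be built in polynomial time, and the coefficients of $18c_{\max}P+C$ other than the constant term are $O(c_{\max})$. The minimizers of this QUBO are exactly the valid strings that encode optimal tours.*

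**Theorem 2.** *For every $\Delta$ there is $\eta>0$ such that, for all large $N$, every exact encoding of the symmetric $N$-city TSP on a $\Delta$-lattice has at least $\eta N^2\log N$ qubits. The bound holds for some metric $D$ even if $H$, $P$ and the decoding map may be chosen after seeing $D$.*

### 6.1 Exactness

**Lemma 1.** *Every valid string describes an oriented tour, and $C$ equals its cost.*

*Proof.* Each nonblank row has exactly one marked tile, which lies on a shelf of its source. By R3 and R4, every node is therefore the source of exactly one nonblank row. By R1, each of these $N$ steps is taken exactly once. By R2, the walks of the $m$ walkers join into one closed walk. This walk leaves every node exactly once, so it is an oriented tour. By R3, the nonblank shelves charge exactly its steps. ∎

**Lemma 2.** *Every oriented tour is described by a valid string.*

*Proof.* Cut the tour into $m$ consecutive pieces of at most $\ell$ steps, and give piece $k$ to walker $k$. Each walker independently draws a delay uniformly from $\{0,\dots,\ell-1\}$. Starting in that round, it makes one step per round, so it finishes within the $2\ell$ rounds.

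Fix a band, and let $X$ count the steps of its class that fall in its round. Each walker contributes 0 or 1, independently of the others. The class is the source class of at most $m$ steps, and each falls in this round with probability at most $1/\ell$. Hence $\mathbb E X\le m/\ell$ and $\mathbb E\,2^X\le e^{m/\ell}\le2^{2m/\ell}$. By Markov's inequality,
$$\Pr[X\ge\kappa+1]\le2^{2m/\ell-\kappa-1}<\frac1{2\ell^2}.$$
There are $2\ell^2$ bands, so some choice of delays sends at most $\kappa$ steps to every band.

Put these steps in distinct rows of their bands, write their addresses on the corresponding shelves, and leave all other words blank. Each walker meets its steps in the right order, because they lie in successive rounds. Rules R1–R4 hold. ∎

### 6.2 Penalty Strength

The next lemma shows that a penalty weight of order $c_{\max}$ suffices. It also turns every readout, including one with broken chains, into a tour whose cost is at most the readout's energy.

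**Lemma 3.** *From any bit string $x$ one can compute in polynomial time an oriented tour of cost at most $C(x)+17c_{\max}P(x)$.*

*Proof.* Let $\nu\le P(x)$ be the number of faults. By Lemma 1 we may assume $\nu\ge1$. Assign each fault to its tile. A fault on a wire between tiles, including one in a U-shaped path, is assigned to the right or lower tile of the unfolded array.

A row or shelf is *clean* if it has no faulty tile. A row or shelf with $f\ge1$ faulty tiles splits into at most $f+1\le2f$ fault-free intervals. On each interval its word is constant and its counter increases at most once.

*Most nodes keep their step.* A node is *clean* if its shelves are clean and its counter has no fault. At most $2\nu$ nodes are not clean. A clean node has exactly one marked tile. Call the node *good* if the row of that tile is clean, and call the step in that row good as well.

A fault-free interval of a row has at most one marked tile, so at most $2\nu$ clean nodes are not good. Hence at least $N-4\nu$ nodes are good. Each good step is taken exactly once and is charged by its shelf. All terms of $C$ are nonnegative, so the good steps have total cost at most $C(x)$.

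*Few other steps are taken.* A node whose counter has $f$ faults has at most $f+1$ clean nonblank shelves. So there are at most $N+\nu$ such shelves, and at most $N+3\nu$ fault-free marked tiles. Every clean nonblank row contains one of these tiles, so there are at most $N+3\nu$ such rows. Rows that are not clean contain at most $2\nu$ fault-free tiles that take a step. In total at most $N+5\nu$ fault-free tiles take a step, and at most $9\nu$ of them take a step that is not good.

*Repair.* List the tiles column by column. Cut the list at the faulty tiles and at the at most $9\nu$ tiles just counted. Also cut it between two consecutive columns whenever either contains a fault. This leaves at most $\nu+9\nu+2\nu+1\le13\nu$ pieces, and the good steps in each piece form a walk.

Delete the last step of each walk. Good steps have distinct sources, so we obtain at most $13\nu$ node-disjoint paths that cover the good nodes. Add the at most $4\nu$ other nodes as single-node paths, and join all paths into a cycle. This adds at most $17\nu$ steps, each of cost at most $c_{\max}$. ∎

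*Proof of Theorem 1.* Exactness follows from Lemmas 1 and 2, and the size from (2). Each qubit and coupler occurs in $O(1)$ terms, which bounds the coefficients. An invalid string has $P\ge1$ by (3). By Lemma 3, its energy then exceeds the optimal cost by at least $c_{\max}$. ∎

### 6.3 Lower Bound

We show that on a small chip a typical tour can seldom pass from one region of the chip to another. It must then stay for long stretches in regions that store few distances, and too few tours do so.

#### 6.3.1 Reductions

It suffices to prove the first claim of Theorem 2. To see this, suppose that every metric had its own encoding with at most $Q$ qubits. Up to isomorphism there are finitely many triples consisting of $H$, $\Omega$ and a decoding map. For each triple, the symmetric matrices $D$ that admit a $C_D$ form a linear subspace. The metrics have nonempty interior, so finitely many proper subspaces cannot cover them. Hence one triple works for every real symmetric $D$.

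Next we pass to directed cycles. Let $n=\lfloor N/2\rfloor$, and name the cities $u^-$ and $u^+$ for $u\in\{1,\dots,n\}$. Define $D_0$ by giving length 0 to the edges $u^-u^+$, length 1 to the edges $u^+v^-$ with $u\ne v$, and length $n+1$ to all others. If $N$ is odd, the spare city subdivides the zero-length edge $1^-1^+$.

The shortest tours for $D_0$ use every zero-length edge and no long edge. They correspond to the cyclic permutations $\pi$ of $\{1,\dots,n\}$. Replace $P$ by $\lambda P+C_{D_0}-n$ for a large $\lambda$. This $H$-QUBO is nonnegative, and its zero set, again called $\Omega$, decodes onto these permutations.

For $u\ne v$, let $y_{uv}=C_D$, where $D$ is the indicator of the edge $u^+v^-$, and let $y_{uu}=0$. Then $y$ is a matrix of $H$-QUBOs, and for $x\in\Omega$ the value $y(x)$ is the permutation matrix of the decoded cycle. From now on $n$ is large.

#### 6.3.2 One Region

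For a set $R$ of qubits, let $\partial R$ be the qubits of $R$ that have a neighbor outside $R$. For strings $x,x'$ that agree on $\partial R$, let $x[R\leftarrow x']$ equal $x'$ on $R$ and $x$ elsewhere. Each monomial of an $H$-QUBO either lies inside $R$ or avoids $R\setminus\partial R$. Therefore
$$P(x[R\leftarrow x'])+P(x'[R\leftarrow x])=P(x)+P(x').$$
Since $P\ge0$, exchanging the contents of $R$ between two such valid strings gives valid strings.

So the set $\Omega_\beta$ of valid strings with values $\beta$ on $\partial R$ is a product. Its elements are all pairs $(\xi,\omega)$ of an inner part $\xi$ on $R\setminus\partial R$ and an outer part $\omega$ outside $R$, each from a fixed set. On this product, $y=y^{\rm in}(\xi)+y^{\rm out}(\omega)$.

*For each $u$, the successor $\pi(u)$ depends on $\xi$ alone or on $\omega$ alone.* Otherwise row $u$ varies in both summands. Two inner and two outer parts then give unit vectors with $e_1+e_4=e_2+e_3$, $e_1\ne e_2$ and $e_1\ne e_3$, which is impossible.

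Let $S(R,x)$ be the set of $u$ whose successor can be changed by altering $x$ only on $R\setminus\partial R$ while staying valid. We say that $R$ *controls* these $u$. Three properties follow.

- **(a)** If $R\subseteq R'$, then $S(R,x)\subseteq S(R',x)$, because $R\setminus\partial R\subseteq R'\setminus\partial R'$.
- **(b)** Disjoint regions control disjoint sets, because an inner change for one is an outer change for the other.
- **(c)** The sets $S=S(R,x)$ and $\pi(S)$ are constant on $\Omega_\beta$. For $S$ this follows from the product structure. The set $\pi(S)$ depends only on $\xi$, while its complement depends only on $\omega$.

An *exit* is a city $u\in S$ with $\pi(u)\notin S$. By (c), the number of exits $\mu(R,x)=|\pi(S)\setminus S|$ depends only on $\beta$.

**Lemma 4.** *There is a constant $0<\gamma\le1/4$ such that a set $\Omega_\beta$ with $\mu$ exits decodes to at most $n^{-\gamma\mu}(n-1)!$ cycles.*

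*Proof.* Assume $\mu\ge1$, and put $a=|S|$, $X=S\setminus\pi(S)$ and $Y=\pi(S)\setminus S$. The arcs with tail in $S$ form $\mu$ paths from $X$ to $Y$, with $a-\mu$ inner vertices. They induce a bijection $\varphi:X\to Y$ that depends only on $\xi$. The other arcs form $\mu$ paths from $Y$ to $X$, with $n-a-\mu$ inner vertices. They induce a bijection $\psi:Y\to X$ that depends only on $\omega$.

Every resulting $\psi\circ\varphi$ is a single cycle. Write the number of pairs $(\varphi,\psi)$ as $\theta\,\mu!(\mu-1)!$. Then $\theta\le1$, and Theorem Z gives $\theta\le\mu^{-\gamma_0\mu}$ for large $\mu$.

Given the pair, the two sets of inner vertices can be arranged on the paths in $(a-1)!/(\mu-1)!$ and $(n-a-1)!/(\mu-1)!$ ways. The fraction of all cycles obtained is therefore at most
$$\theta\mu\,\frac{(a-1)!\,(n-a-1)!}{(n-1)!}=\theta\,\frac{\mu n}{a(n-a)}\binom na^{-1}\le2\theta\binom n\mu^{-1},$$
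where we used $\mu\le\min(a,n-a)$.

If $\mu\le\sqrt n$, this is at most $2(\mu/n)^\mu\le n^{-\mu/4}$. If $\mu>\sqrt n$, it is at most $\theta\le n^{-\gamma_0\mu/2}$. Take $\gamma=\min(1/4,\gamma_0/2)$. ∎

Choose one valid string $x(\pi)$ for each cycle, and let $\pi$ be uniformly random. By Lemma 4, a boundary value $\beta$ with $\mu$ exits has probability $p_\beta\le n^{-\gamma\mu}$. The entropy of $\beta$ is at most $|\partial R|$, so
$$\mathbb E\,\mu(R,x(\pi))\le\frac{\sum_\beta p_\beta\log(1/p_\beta)}{\gamma\log n}\le\frac{|\partial R|}{\gamma\log n}. \tag{4}$$

#### 6.3.3 All Scales

Suppose $H$ has $Q\le\eta'n^2\log n$ qubits, where $\eta'>0$ is a small constant depending only on $\Delta$. We derive a contradiction, which proves Theorem 2.

Put $\varepsilon=2^{-32}$ and $\rho=\lfloor\sqrt\varepsilon\,n/(3\Delta)\rfloor$. Choose $I$ so that $\rho2^I$ exceeds the width and the height of the layout. Take nested square grids of sides $\rho2^i$ for $0\le i\le I$, with a common uniformly random integer shift. The qubits in a square of side $\rho2^i$ form a *level-$i$ region*. Level $I$ has at most four nonempty regions, so adding a root gives a tree with at most four children per node.

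The level-0 regions are the *leaves*. Every qubit has fewer than $9\Delta$ neighbors, so a leaf contains at most $9\Delta^2\rho^2\le\varepsilon n^2$ qubits and couplers in total.

A qubit lies on the boundary of its level-$i$ region with probability at most $4/(\rho2^i)$. We can therefore fix a shift for which the sum over all regions of levels $0,\dots,I$ satisfies
$$\sum_R|\partial R|\le\frac{8Q}\rho\le\frac\gamma2\,n\log n. \tag{5}$$
The last inequality holds when $\eta'$ is small enough.

**Step 1: half of the cycles have few exits.** Let $M(\pi)=\sum_R\mu(R,x(\pi))$. By (4) and (5), $\mathbb E M\le n/2$. So at least half of the cycles have $M\le n$.

**Step 2: almost every cycle has many arcs in small fixed sets.** Expand $y$ as a sum of monomials with matrix coefficients. For a leaf $R$, let $U_R$ be the span of the coefficients of the nonconstant monomials inside $R$. Then $\dim U_R\le\varepsilon n^2$. By Gaussian elimination there is a set $F_R$ of at most $\varepsilon n^2$ matrix positions such that the only matrix of $U_R$ vanishing on $F_R$ is zero.

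Let $G(x)$ be the set of arcs $(u,\pi(u))$ such that some leaf $R$ controls $u$ and $(u,\pi(u))\in F_R$. We claim that $G(x)$ and the values on all leaf boundaries determine $\pi$.

Suppose that valid strings $x$ and $x'$ share these data. For a leaf $R$, put
$$\delta_R=y(x[R\leftarrow x'])-y(x)\in U_R.$$
This matrix vanishes outside the rows of $S(R,x)=S(R,x')$, and on those rows it equals $y(x')-y(x)$. Since $G(x)=G(x')$, property (b) shows that it vanishes on $F_R$. Hence $\delta_R=0$. No monomial involves non-boundary qubits of two different leaves, so $y(x')-y(x)=\sum_R\delta_R=0$. This proves the claim.

By (5), the leaf boundaries take at most $n^{n/8}$ values. There are at most $2^nn^{n/2}$ sets of at most $n/2$ arcs with distinct tails. So at most $2^nn^{5n/8}=o((n-1)!)$ cycles have $|G|\le n/2$.

**Step 3: few cycles have both properties.** Suppose $M\le n$ and $|G|>n/2$. Write the cycle as $v_0=1,v_1,\dots,v_{n-1}$. More than $n/2-2$ of the arcs $(v_p,v_{p+1})$ with $1\le p\le n-2$ belong to $G$. We can thus choose $r=\lfloor n/5\rfloor$ of them, at positions $p_1<\dots<p_r$ of equal parity. These arcs are vertex-disjoint. Let $R_j$ be the leaf that controls $v_{p_j}$, and call the list of pairs $(p_j,R_j)$ the *itinerary*.

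Let $h_j$ be the number of levels at which $R_j$ and $R_{j+1}$ lie in different regions. At each such level, by (a) and (b), the region containing $R_j$ controls $v_{p_j}$ but not $v_{p_{j+1}}$. That region therefore has an exit at a position in $[p_j,p_{j+1})$. These intervals are disjoint, so $\sum_jh_j\le M\le n$.

We now count itineraries. There are at most $2^n$ choices for the positions, $4^n$ for the sequence $(h_j)$, and $Q$ for $R_1$. The leaf $R_{j+1}$ descends from the level-$h_j$ ancestor of $R_j$, so it has at most $4^{h_j}$ choices. This gives at most $Q\,2^{5n}$ itineraries.

For a fixed itinerary, the $j$th chosen arc lies in $F_{R_j}$. At most $(\varepsilon n^2)^r(n-1-2r)!$ cycles have this property. Since $(n-1)!/(n-1-2r)!\ge(n/2)^{2r}$, they form a fraction at most $(4\varepsilon)^r\le2^{30-6n}$ of all cycles.

The cycles with both properties therefore form a fraction at most $Q\,2^{30-n}=o(1)$. By Steps 1 and 2 they form a fraction at least $1/2-o(1)$. This contradiction proves Theorem 2. ∎

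### 6.4 Overall Performance

The table compares the encodings on complete graphs. Its second and third rows follow from the counts of variables and couplings in Section 2.

| Encoding | Physical qubits for $N$ nodes | Nodes on $Q$ qubits |
|---|---|---|
| Hu et al. [1] | $\Theta(N^4)$ | $\Theta(Q^{1/4})$ |
| Formulations of [2, 3, 4], any embedding | $\Omega(N^3)$ | $O(Q^{1/3})$ |
| MTZ QUBO [5, 6], any embedding | $\Omega(N^2\log^2N)$ | $O(\sqrt Q/\log Q)$ |
| **Theorem 1** | $O(N^2\log N)$ | $\Omega(\sqrt{Q/\log Q})$ |
| **Any exact encoding (Theorem 2)** | $\Omega(N^2\log N)$ | $O(\sqrt{Q/\log Q})$ |

A larger capacity lets Algorithm 1 stop fixing edges earlier. For a given sample the fixed set is then a subset of the former one, so the optimum of the sub-problem can only improve.

The results have three limits. First, the construction assumes a defect-free chip and its constants are large, so we claim no gain on present devices. Second, the theorems concern size and correctness, and say nothing about the time an annealer needs to reach a ground state. Third, Theorem 2 concerns general metrics and encodings that give every tour its true length. It does not exclude smaller encodings for Euclidean instances, or encodings that preserve only the optimum.

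## 7 Conclusion

We determined, up to a constant factor, the number of physical qubits needed to encode the TSP exactly on a two-dimensional annealer: it is $\Theta(N^2\log N)$. Within the contraction framework of Hu et al., the new encoding nearly squares the size of the sub-problem that fits on a large chip. It also treats super-nodes exactly and turns every readout into a tour. Reducing the constants and understanding the annealing dynamics of the encoding remain open.
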